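\documentclass[prl,onecolumn,aps,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\begin{document}
\title{Exact crossover and overshoot of the energy ratio in a cooling granular lattice mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two laws for the ratio $K_1/K_2$ of the kinetic energies in a two-dimensional inelastic lattice mixture with random masses, where simulations indicate that $K_1/K_2\to m_1/m_2$. First, this limit holds for all masses, concentrations and coefficients of restitution $r<1$. The ratio overshoots it and returns as $\ln t/t$, with a coefficient fixed by the amplitude of the energy decay. Second, for $r\to1$ we obtain the ratio at all times. Its crossover from $1$ to $m_1/m_2$ is logistic, and occurs after a number of collisions of order $(1-r^2)^{-1}|\ln(1-r^2)|$. No closure approximation is used.
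\end{abstract}

\maketitle

A granular gas that is left to cool becomes ordered through dissipation alone. In a mixture with masses $m_1>m_2$, this ordering also decides how the energy is shared. The kinetic energies per particle, $K_1$ and $K_2$, go through three stages:

i) During homogeneous cooling they decay exponentially with the number of collisions \cite{Haff}. Their ratio $\gamma=K_1/K_2$ is a constant given by kinetic theory \cite{GD}, and is close to one for nearly elastic grains.

ii) Neighboring velocities then align into vortices. In two dimensions the energy falls as the inverse of the number of collisions \cite{BE}.

iii) Finally, the density becomes inhomogeneous \cite{GZ}.

Cattuto and Marini Bettolo Marconi \cite{CM} found in simulations of hard disks that, in stage ii), $\gamma$ moves to a second plateau at $m_1/m_2$. They reported a crossover at a number of collisions proportional to $(1-r^2)^{-1}$. They saw the same plateau in a mixture version of the lattice model of ref.~\cite{BMP}, which keeps the velocity correlations and has no stage iii), and attributed it to local alignment. Later theory for mixtures has located the instability that ends stage i) \cite{BR}. For one component, Brito and Ernst \cite{BE} obtained the late decay by mode coupling, and interpolated between the first two stages by adding their energies. The exact lattice results known to us concern scalar velocities and equal masses \cite{BK,Plata,Sau}. We know of no derivation of the second plateau from a microscopic dynamics.

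This Letter gives such a derivation for the lattice mixture. It also determines how the plateau is approached and, for weak inelasticity, the whole curve that joins the two plateaus.

The particles sit on a triangular lattice with unit vectors $n_1,n_2,n_3$, where $n_1+n_2+n_3=0$. Their masses are independent, and equal $m_\alpha$ with probability $c_\alpha>0$. The initial velocities are independent and Maxwellian at temperature $T$. Each bond $e=(x,y)$, with $y=x+n_j$, collides at unit rate, so a particle undergoes on average $6t$ collisions in a time $t$. A collision gives
\begin{equation}
v_x'=v_x+(1+r)\frac{m_y}{m_x+m_y}\,[(v_y-v_x)\cdot n_j]\,n_j ,
\label{rule}
\end{equation}
and likewise with $x$ and $y$ exchanged. Here $0\le r<1$ is constant. Following the description in ref.~\cite{CM}, every selected pair is updated; the condition of ref.~\cite{BMP} that the pair be approaching is not imposed. We set $K_\alpha=\frac12m_\alpha\av{|v_0|^2}_\alpha$, where the subscript conditions on species $\alpha$ being at the origin. The side $L$ of the periodic lattice is sent to infinity first.

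Let $\mu_e=m_xm_y/(m_x+m_y)$. The results involve the two constants
\begin{equation}
\zeta=\tfrac32(1-r^2),\qquad
\Gamma=\frac{1}{3\sqrt3\,\pi(1+r)\mu_*},\qquad
\av{1/\mu}^{-1}\le\mu_*\le\av{\mu}.
\label{const}
\end{equation}
The effective reduced mass $\mu_*$, constructed below, does not depend on $r$. The bounds are close at moderate mass ratios: for $m_1=2m_2$ and $c_1=c_2$ they read $2/3\le\mu_*/m_2\le17/24$.

\emph{Theorem 1.} For all masses, concentrations and $r<1$, as $t\to\infty$,
\begin{align}
K_\alpha/T&=m_\alpha\Gamma/t+O(t^{-3/2}\sqrt{\ln t}),\label{K}\\
\gamma&=\frac{m_1}{m_2}\Big[1+2(m_1-m_2)\,\Gamma\,\frac{\ln t}{t}+O\Big(\frac{\sqrt{\ln t}}{t}\Big)\Big].\label{over}
\end{align}
For both species, $\sqrt t\,v_0$ converges in law to the isotropic centered Gaussian with variance $T\Gamma$ per component.

Thus $\gamma$ eventually exceeds the mass ratio. Eliminating $\Gamma$ gives a relation with no adjustable constant, $(m_2/m_1)\gamma-1\simeq2\ln t\,(K_1-K_2)/T$. Heuristically, a heavy grain lags behind the decaying flow and is therefore slightly faster than its surroundings. The logarithm is the mobility of a point in a two-dimensional viscous medium.

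\emph{Theorem 2.} For fixed masses and concentrations, as $r\to1$ and uniformly in $t\ge0$,
\begin{equation}
\frac{K_\alpha}{T}=[1+o(1)]\Big[e^{-\zeta t}+\frac{m_\alpha\Gamma}{t+1/\zeta}\Big].
\label{cross}
\end{equation}
Define $t_c$ by the equality of the two terms for $\alpha=2$. Then, for fixed $x$,
\begin{equation}
\zeta t_c=\ln\frac{1}{m_2\Gamma\zeta}+\ln\ln\frac1\zeta+o(1),\qquad
\gamma\Big(t_c+\frac x\zeta\Big)\to1+\frac{m_1/m_2-1}{1+e^{-x}} .
\label{logistic}
\end{equation}

The scale $(1-r^2)^{-1}$ is therefore the width of the crossover. Its position is larger by a diverging factor, which makes the step sharp.

The proof has six steps. Step a) removes the collision noise, and steps b)--d) analyze the remaining diffusion in a random medium. Steps e) and f) give the two theorems. We write $\lesssim$ for inequalities up to constants that do not depend on $L$, nor on $r$ except in eq.~(\ref{noise}). A dagger denotes the transpose, and singular operators are inverted on the complement of their kernel.

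\medskip
a) We first fix the masses. Let $M$ be the mass matrix, and let $(Bv)_e=b_e\cdot v=n_j\cdot(v_y-v_x)$. In Fourier space $B$ has rows $(e^{ik\cdot n_j}-1)n_j$. For $k\ne0$ at most one row vanishes, and the same is true of the rows linearized at $k=0$. Hence $|B(k)v|$ is comparable to $|k||v|$ throughout the Brillouin zone. Set
\[
a=1+r,\quad\theta=a/2,\quad\epsilon=1-\theta,\quad A=B^\dagger\mu B,\quad
f_e=\mu_e^{1/2}M^{-1/2}b_e,\quad H=\sum_ef_ef_e^\dagger=M^{-1/2}AM^{-1/2}.
\]
Note that $\zeta=3a\epsilon$ and $|f_e|=1$. A collision multiplies $(M/T)^{1/2}v$ by $1-af_ef_e^\dagger$. The covariance $C$ of this vector obeys $C(0)=1$ and
\[
\dot C=-a(HC+CH)+a^2\sum_es_ef_ef_e^\dagger,\qquad s_e=f_e\cdot Cf_e .
\]
Therefore
\begin{equation}
C(t)=e^{-2aHt}+\cN(t),\qquad
\cN(t)=a^2\int_0^t\!du\sum_es_e(t-u)\,e^{-aHu}f_ef_e^\dagger e^{-aHu}.
\label{duhamel}
\end{equation}
The first term is the covariance of the field averaged over collision histories, which is Gaussian. The second is the covariance of the remainder.

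Taking matrix elements gives a closed equation,
\[
s_e(t)=g_e(t)+\theta\sum_{e'}\int_0^tw_{ee'}(u)\,s_{e'}(t-u)\,du,
\]
where $g_e(t)=f_e\cdot e^{-2aHt}f_e$ and $w_{ee'}(u)=2a(f_e\cdot e^{-aHu}f_{e'})^2$. Scalar renewal equations of this kind were used for equal masses in refs.~\cite{BB,Sau}. In the disordered case the key property is that $\sum_{e'}w_{ee'}=-\dot g_e$, with $g_e(0)=1$ and $g_e(\infty)=0$. So $w_{ee'}(u)$ is the probability density for a walker on bond $e$ to wait a time $u$ and then jump to $e'$. If $\nu(t)$ counts its jumps, then
\begin{equation}
s_e(t)={\rm E}_e\,\theta^{\nu(t)} .
\label{walker}
\end{equation}

The mean waiting time on $e$ is $\int_0^\infty g_e=\pi_e/2a$, with $\pi_e=f_e\cdot H^{-1}f_e$. This is a diagonal element of the orthogonal projector on the range of $\mu^{1/2}B$, so $\pi_e\le1$. It follows that $s_e$ is nonincreasing and that $\int_0^\infty s_e\le1/(2a\epsilon)$.

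Denote bond averages by a bar. By the min-max principle the eigenvalues of $H$ are comparable to those of $B^\dagger B$, so
\begin{equation}
\bar g(t)=\frac{{\rm Tr}\,He^{-2aHt}}{3L^2}\lesssim(1+t)^{-2}.
\label{gbar}
\end{equation}
Since $w$ is symmetric, the uniform distribution on bonds is invariant under jumps. With that initial distribution, every waiting time has tail $\bar g$. If the walker has made exactly $n$ jumps at time $t$, one of its first $n+1$ waiting times exceeds $t/(n+1)$. Hence, at fixed $r$, $\bar s(t)\le\sum_n\theta^n(n+1)\,\bar g(t/(n+1))=O(t^{-2})$. Splitting the integral in eq.~(\ref{duhamel}) at $t/2$ gives
\begin{equation}
L^{-2}\,{\rm Tr}\,\cN(t)\le\tfrac32a\,[\bar s(t/2)+\bar g(t/2)/\epsilon]=O(t^{-2}).
\label{noise}
\end{equation}
As $\cN\ge0$, this bounds the contribution of each species. With $P(t)=M^{-1/2}e^{-Ht}M^{-1/2}$ we obtain
\begin{equation}
K_\alpha/T=\tfrac12m_\alpha\av{{\rm tr}\,P_{00}(2at)}_\alpha+O(t^{-2}).
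\label{reduce}
\end{equation}

\medskip
b) We next derive bounds valid for every arrangement of the masses. The method is that of Meyers \cite{Meyers}, in the form used in refs.~\cite{AMT,JO}. The Laplace transform of $P$ is $G(z)=(zM+A)^{-1}$. Let $|\arg z|\le3\pi/4$, $\lambda=|z|$ and $D=(B,\lambda^{1/2})$. Then $zM+A=D^\dagger\Omega D$, with $\Omega={\rm diag}(\mu,mz/\lambda)$. If $\omega$ is a small fixed multiple of $e^{-i\arg z/2}$, then $|1-\omega\Omega|\le\rho<1$.

Let a field $F(x)$ depend on an auxiliary variable in any measure space, and put $\|F\|_{p,s}=(\sum_x\|F(x)\|_{L^s}^p)^{1/p}$. We use the vector-valued Mikhlin theorem \cite{HNVW}. It states that a translation-invariant operator whose smooth symbol has $n$th derivatives $O(|k|^{-n})$, $n\ge0$, is bounded in these norms for $1<p,s<\infty$, uniformly in $L$.

The theorem applies, uniformly in $\lambda$, to the orthogonal projector $\Pi=D(D^\dagger D)^{-1}D^\dagger$. By interpolation, the norm of $\Pi$ tends to one as $p,s\to2$. The field $u=GD^\dagger F$ obeys $Du=\Pi(1-\omega\Omega)Du+\omega\Pi F$. So for $p,s\ge2$ close enough to $2$,
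\begin{equation}
\|DGD^\dagger F\|_{p,s}\lesssim\|F\|_{p,s}.
\label{meyers}
\end{equation}
The masses may depend on the auxiliary variable. The limit $z\to0$ gives the same bound for $BA^{-1}B^\dagger$. Let $\nabla_j$ be the forward difference along $n_j$. Since $\nabla(D^\dagger D)^{-1}D^\dagger$ is also a Mikhlin multiplier, $D$ may be replaced by $\cD=(\nabla,\lambda^{1/2})$ in eq.~(\ref{meyers}). Fix an admissible $p\in(2,4]$ and set $\beta=1/2-1/p>0$.

For $L^{-2}\le\lambda\le1$, the symbol of $D(D^\dagger D)^{-1}$ has $n$th derivatives of order $(\lambda^{1/2}+|k|)^{-1-n}$. Its kernel is thus of order $(1+|x|)^{-1}(1+\lambda^{1/2}|x|)^{-3}$, and has $\ell^s$ norm $\lesssim\lambda^{1/2-1/s}$ for $1<s<2$. Write $f=D^\dagger[D(D^\dagger D)^{-1}f]$ and apply Young's inequality and eq.~(\ref{meyers}). Then recover $Gf$ from $DGf$ with the same kernel. This gives
\begin{equation}
\|DGf\|_p\lesssim\lambda^{-1/p}\|f\|_2,\qquad\|Gf\|_\infty\lesssim\lambda^{-1/2}\|f\|_2 .
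\label{rows}
\end{equation}
Both bounds are immediate for $\lambda>1$.

The spectral theorem gives $P(t)\lesssim t^{-2}G(1/t)MG(1/t)$. For $Q_e(t)=b_e^\dagger P(t)\delta_0$ we conclude, using the Cauchy--Schwarz inequality for the last bound, that
\begin{equation}
|\partial_t^nP_{00}|\lesssim(1+t)^{-1-n},\qquad
g_e\lesssim(1+t)^{-1-2\beta},\qquad
|Q_e|\lesssim(1+t)^{-1-\beta}.
\label{quenched}
\end{equation}
These hold for $t\le L^2$. The bound on $g_e$ extends to all $t$, because the gap of $H$ is of order $L^{-2}$.

\medskip
c) We now average over the masses, adapting the corrector method of refs.~\cite{GO,GNO,JO} to the present vector problem. Let $1^j$ be the indicator of the bonds of direction $j$. Define $\phi^j$, with zero sum, by
\[
X^j=1^j+B\phi^j,\qquad B^\dagger\mu X^j=0 .
\]
Let $X(x)$ be the $3\times3$ matrix with columns $X^j(x)$, and let $Y$ be the spatial average of $\mu X$. Put $X_q=\av{|X(0)|^q}^{1/q}$, with $q$ large.

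For a function $Z$ of the masses, let $Z^{(y)}$ be its value after the species at $y$ is changed. We use the moment inequality of ref.~\cite{BBLM}: for $q\ge2$,
\[
\|Z-\av Z\|_{L^q}\lesssim\Big\|\Big(\sum_y|Z^{(y)}-Z|^2\Big)^{1/2}\Big\|_{L^q}.
\]
Take $Z=\psi\cdot X^j$ or $Z=\psi\cdot\mu X^j$, with $\psi$ deterministic. Changing the species at $y$ changes $\mu$ by $\delta\mu$ on six bonds, and $X^{(y)}-X=-BA^{-1}B^\dagger\delta\mu X^{(y)}$. The same identity with the two arrangements exchanged shows that $|X^{(y)}|\lesssim|X|$, both norms being taken on those six bonds. Thus $|Z^{(y)}-Z|\lesssim|h||X|$ there, with $h=BA^{-1}B^\dagger\psi$ or $h=\psi-BA^{-1}B^\dagger\mu\psi$ respectively.

Let $1/s+1/q=1/2$. By duality and H\"older's inequality, the right side of the moment inequality is $\lesssim X_q\sup\|Fh\|_{2,s}$. The supremum is over random numbers $F$ with $\|F\|_{L^s}=1$. As $h$ is linear in $\psi$, eq.~(\ref{meyers}) gives
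\begin{equation}
\|Z-\av Z\|_{L^q}\lesssim X_q\|\psi\|_2 .
\label{fluct}
\end{equation}

The choice $\psi=B(B^\dagger B)^{-1}(\delta_x-\delta_0)$ yields $\|\phi^j(x)-\phi^j(0)\|_{L^q}^2\lesssim X_q^2\ln(2+|x|)$. Near the origin $X^j=BV$, where $V(x)=Sx+\phi^j(x)-\phi^j(0)$ and the symmetric matrix $S$ satisfies $n_i\cdot Sn_i=\delta_{ij}$. Test the equation $AV=0$ against $V$ times the square of a cutoff function of radius $2R$. This gives $\sum_{|x|\le R}|X^j|^2\lesssim R^{-2}\sum_{|x|\le3R}|V|^2$. By translation invariance,
\[
R^2X_q^q\lesssim\Big\langle\Big(\sum_{|x|\le R}|X|^2\Big)^{q/2}\Big\rangle\lesssim(R^2+X_q^2\ln R)^{q/2}.
\]
For a large fixed $R$ the last term can be absorbed on the left. Hence $X_q\lesssim1$.

Let $\tilde m$ be the spatial average of the masses. For each $j$ set $I_i=n_i(\mu X-Y)_{ij}$, which has zero sum and obeys $\sum_i\nabla_i^\dagger I_i=0$. Introduce the potentials
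\[
\sigma_{li}=(\nabla^\dagger\nabla)^{-1}(\nabla_lI_i-\nabla_iI_l),\qquad
\chi_l=(\nabla^\dagger\nabla)^{-1}\nabla_lm .
\]
Then $I_i=\sum_l\nabla_l^\dagger\sigma_{li}$ and $m-\tilde m=\sum_l\nabla_l^\dagger\chi_l$. The fields $\phi$, $\sigma$ and $\chi$ have zero mean. They are linear in $X$, $\mu X$ and $m$ respectively, with kernels of $\ell^2$ norm $\lesssim\Lambda\equiv\sqrt{\ln L}$. By eq.~(\ref{fluct}), or by independence in the case of $\chi$, all their $L^q$ norms are $\lesssim\Lambda$. Equation (\ref{fluct}) also gives $\av{|Y-\av Y|}\lesssim1/L$.

\medskip
d) We can now compare $P$ with the kernel $\tilde P$ of a uniform medium, whose transform is $\tilde G=(z\tilde m+B^\dagger YB)^{-1}$. Let $Ju=u+\sum_j\phi^j(Bu)_j$. We write $\Sigma$ for any finite sum of unit shifts multiplied by $z$-independent fields with $L^q$ norms $\lesssim\Lambda$. The discrete product rule gives
\begin{equation}
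BJ=XB+\Sigma\nabla B,\qquad
M-\tilde m=\nabla^\dagger\Sigma+\Sigma\nabla,\qquad
B^\dagger(\mu X-Y)=\nabla^\dagger\Sigma\nabla .
\label{leibniz}
\end{equation}
For the last identity, write $I_iu=\sum_l[\nabla_l^\dagger(\sigma_{li}u)-\sigma_{li}(\cdot-n_l)\nabla_l^\dagger u]$ and apply $\sum_i\nabla_i^\dagger$. The first term drops out because $\sigma$ is antisymmetric. It follows that
\[
J\tilde G-G=G{\cal R},\qquad
{\cal R}=\nabla^\dagger\Sigma\nabla B\tilde G+z\nabla^\dagger\Sigma\tilde G+z\Sigma\nabla\tilde G .
\]
The $n$th $z$-derivative of ${\cal R}$ has the form $\cD^\dagger\Sigma F_n$, with $F_n$ translation invariant. Its symbol obeys $|F_0|\lesssim1$, and $|F_n|\lesssim\lambda^{-1/2}(\lambda+k^2)^{1/2-n}$ for $n\ge1$.

Use the norm $\hs O^2=L^{-2}\av{\sum_{xy}|O_{xy}|^2}$, and let $\lambda\ge L^{-2}$. The third derivative of $J\tilde G-G$, multiplied by $\cD$, is a sum of terms $\cD G^{(n)}\cD^\dagger\Sigma F_{3-n}$.

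For $n=0,1$, the operator norm of $\cD G^{(n)}\cD^\dagger$ is $\lesssim\lambda^{-n}$. A sum over $k$ gives $\hs{\Sigma F_{3-n}}\lesssim\Lambda\lambda^{n-5/2}$.

For $n=2,3$, write $G^{(n)}\propto(GM)^{n-1}G'$. The operator norms of $\cD(GM)^{n-1}$ and $F_{3-n}$ are $\lesssim\lambda^{3/2-n}$ and $\lesssim\lambda^{n-3}$. By eq.~(\ref{rows}), each row of $G$ has $\ell^2$ norm $\lesssim\lambda^{-1/2}$. Apply eq.~(\ref{meyers}) to $\cD G'=-\cD G\,MG$, with the column index as auxiliary variable and $s=2$. The spatial $p$th-power mean of the row norms of $\cD G'$ is then $\lesssim\lambda^{-1}$. These rows are the columns of $G'\cD^\dagger$, so H\"older's inequality gives $\hs{G'\cD^\dagger\Sigma}\lesssim\Lambda/\lambda$.

In both cases we find $\hs{\cD(G-J\tilde G)'''}\lesssim\Lambda\lambda^{-5/2}$. Now use $P(t)=-(2\pi it^3)^{-1}\int e^{zt}G'''dz$, along the boundary of the region $|z|\ge1/t$, $|\arg z|\le3\pi/4$. Take $t^2\le L\le t^4$, so that $\Lambda$ is of order $\sqrt{\ln t}$. Since $\hs{\nabla^n\tilde P}\lesssim t^{-(n+1)/2}$, we get
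\[
\hs{P-\tilde P}\lesssim\Lambda t^{-1},\qquad\hs{BP-XB\tilde P}\lesssim\Lambda t^{-3/2}.
\]
Insert these bounds in $P(2t)=P(t)MP(t)$, using $\av{|(O_1O_2)_{xy}|}\le\hs{O_1}\,\hs{O_2}$. Then replace $M$ by $\tilde m$ with eq.~(\ref{leibniz}). The result is
\[
\av{|P_{00}-\tilde P_{00}|}\lesssim\Lambda t^{-3/2},\qquad
\av{|(BP-XB\tilde P)_{e0}|}\lesssim\Lambda t^{-2}.
\]

The uniform problem is explicit. One has $B(k)^\dagger YB(k)=A_2(k)+O(|k|^3)$, with $A_2=\sum_{ij}Y_{ij}(k\cdot n_i)(k\cdot n_j)n_in_j^\dagger$. Hence
\[
\tilde P_{00}=\frac{\kappa(Y)}t+O(t^{-3/2}),\qquad
\kappa(Y)=\frac{\sqrt3}{8\pi^2}\int d^2k\,e^{-A_2(k)} .
\]
For a bond $e$ at the origin, the leading term of $(B\tilde P)_{e0}$ is odd in $k$ and cancels, leaving $O(t^{-2})$.

We may replace $\kappa(Y)$ by $\kappa_L=\kappa(\av Y)$, which is a scalar by threefold symmetry. The time series of $P_{00}$ and $Q_e$ agree with those of the infinite lattice up to an order proportional to $L$. For $L\ge t^2$ the difference is therefore smaller than any power of $1/t$. Thus $\kappa_L$ lies within $O(\sqrt{\ln t/t})$ of the infinite-lattice value of $t\av{P_{00}}$, for all $t^2\le L\le t^4$. Iterating $L\to L^2$ shows that $\kappa_L$ converges, at this rate, to a limit $\kappa$. On the infinite lattice we have proved
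\begin{equation}
\av{|P_{00}-\kappa/t|}\lesssim t^{-3/2}\sqrt{\ln t},\qquad
\av{|Q_e|}\lesssim t^{-2}\sqrt{\ln t},
\label{annealed}
\end{equation}
for the six bonds at the origin.

If $Y$ is a scalar $\mu$, the eigenvalues of $A_2$ are $3\mu k^2/8$ and $9\mu k^2/8$, and $\kappa(Y)=2/(3\sqrt3\pi\mu)$. We define $\mu_*$ by $\kappa=2/(3\sqrt3\pi\mu_*)$, so that $\Gamma=\kappa/2a$. For a constant strain $u\in\mathbb R^3$, one has $u\cdot Yu=\min_\phi L^{-2}\sum_e\mu_e(u+B\phi)_e^2$. The choice $\phi=0$ gives $\av Y\le\av\mu$. The Cauchy--Schwarz inequality in each bond direction, followed by Jensen's inequality, gives $\av Y\ge\av{1/\mu}^{-1}$. Since ${\rm tr}\,\kappa(Y)$ decreases with $Y$, the bounds in eq.~(\ref{const}) follow.

Equations (\ref{reduce}) and (\ref{annealed}) prove eq.~(\ref{K}). They also prove the Gaussian limit. Indeed, the Gaussian part of $v_0$ has covariance $TP_{00}(2at)$, and the remainder has variance $O(t^{-2})$.

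\medskip
e) The overshoot is smaller than the error in eq.~(\ref{K}), so the two species must be compared directly. Let the superscript $\alpha$ mean that species $\alpha$ is put at the origin, all other masses being the same. Equations (\ref{quenched}) and (\ref{annealed}) hold for both choices, because $c_\alpha>0$. The resolvent identity reads, in the time domain,
\begin{equation}
P^1_{00}-P^2_{00}=-(m_1-m_2)\,\partial_t(P^1_{00}*P^2_{00})-\sum_{e\ni0}(\mu_e^1-\mu_e^2)\,Q_e^{1\dagger}*Q_e^2 ,
\label{surgery}
\end{equation}
where $*$ is the time convolution.

In the last term, bound the factor at the earlier time by eq.~(\ref{quenched}), which is integrable, and the other factor by eq.~(\ref{annealed}). Its average is $O(t^{-2}\sqrt{\ln t})$. For the first term, dropping the site indices,
\[
\partial_t(P^1*P^2)=P^1(\tfrac t2)P^2(\tfrac t2)+\int_0^{t/2}\big[\dot P^1(t-u)P^2(u)+P^1(u)\dot P^2(t-u)\big]du .
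\]
Approximate $\dot P$ by a difference quotient of step $t^{3/4}$ and use $|\ddot P|\lesssim t^{-3}$. This gives $\av{|\dot P+\kappa/t^2|}\lesssim t^{-9/4}\sqrt{\ln t}$. Moreover $|P(u)|\lesssim1/(1+u)$, and $\int_0^{t/2}\av{P(u)}du=\kappa\ln t+O(1)$. The average of the last display is therefore $-2\kappa^2\ln t/t^2+O(t^{-2})$. Hence
\[
\av{P_{00}}_1-\av{P_{00}}_2=2(m_1-m_2)\kappa^2\,\frac{\ln t}{t^2}+O(t^{-2}\sqrt{\ln t}).
\]
Evaluating this at time $2at$ and using eq.~(\ref{reduce}) gives eq.~(\ref{over}). Theorem 1 is proved.

\medskip
f) For the crossover we return to the walker of eq.~(\ref{walker}), started on a uniformly chosen bond. Let $S_n$ be the time of its $n$th jump. We claim that, for every arrangement of the masses and $L\gg\Delta$,
\begin{equation}
{\rm Prob}\,(|S_n-n/3a|\ge\Delta)\lesssim n/\Delta^2\qquad\text{if }n\lesssim\Delta^{1+\beta/2}.
\label{conc}
\end{equation}

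The reason is a Maxwell counting rule. Consider the $3\ell^2$ bonds of a block of side $\ell$. The sum of $\pi_e$ over them is the trace of a projector restricted to those bonds. It is at most the rank of the restriction, and so at most the number of velocity components that the bonds involve. It is at least the number of independent fields $v$ supported in the interior of the block, since the corresponding $\mu^{1/2}Bv$ are eigenvectors with eigenvalue one. Both numbers are $2\ell^2+O(\ell)$. The block average of $\pi_e$ is thus $2/3+O(1/\ell)$, whatever the masses.

Let $\psi$ be a unit vector on the bonds, and let ${\cal E}=\sum(\psi_e-\psi_{e'})^2$, summed over pairs of bonds that share a site. Tile the lattice by blocks with sides of order $\ell$ and apply the Poincar\'e inequality in each. This gives
\begin{equation}
\Big|\sum_e(\pi_e-\tfrac23)\psi_e^2\Big|\lesssim\ell^{-1}+\ell\,{\cal E}^{1/2}.
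\label{count}
\end{equation}

It suffices to take $\Delta$ large. Set $u_0=\beta\Delta/4$, $\xi=\pm3\ln\Delta/\Delta$ and $U_{ee'}=\int_0^{u_0}e^{\xi u}w_{ee'}(u)\,du$. Expand the exponential to first order. The bound on $g_e$ in eq.~(\ref{quenched}) controls the remainder, and gives
\[
\sum_{e'}U_{ee'}\le1+\xi\pi_e/2a+O(|\xi|\Delta^{-\beta}).
\]
For bonds that share a site, $|f_e\cdot f_{e'}|$ is bounded below, and therefore so is $U_{ee'}$. Now insert eq.~(\ref{count}), with $\ell=\Delta^{1/4}$, in the identity
\[
\psi\cdot U\psi=\sum_{ee'}U_{ee'}\psi_e^2-\tfrac12\sum_{ee'}U_{ee'}(\psi_e-\psi_{e'})^2 .
\]
The negative term absorbs $|\xi|\ell{\cal E}^{1/2}$ at a cost $O(\xi^2\ell^2)$. As $U$ is symmetric with nonnegative entries, its norm is at most $\exp[\xi/3a+O(|\xi|\Delta^{-\beta})]$.

By the exponential Chebyshev inequality, a deviation $\Delta$ with all waiting times below $u_0$ has probability $\lesssim\Delta^{-3}\exp[O(n|\xi|\Delta^{-\beta})]\lesssim\Delta^{-3}$. The probability of a longer waiting time is at most $n\bar g(u_0)\lesssim n/\Delta^2$. This proves eq.~(\ref{conc}).

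Put $\eta=\min(\beta/3,1/100)$, and let $t$ be large and $\epsilon$ small. We distinguish three cases in eq.~(\ref{walker}).

First, if $|\nu-3at|\le t^{1-\eta}$, then $|\theta^\nu-e^{-\zeta t}|\lesssim\epsilon^{\eta/2}e^{-\zeta t}+t^{-3}$. For $t\le\epsilon^{-1}\ln^2\epsilon$ this follows by expanding $\nu\ln\theta$. At later times both $\theta^\nu$ and $e^{-\zeta t}$ are $O(t^{-3})$.

Second, if $\nu$ is outside this window but $\nu\ge t$, the difference is at most $e^{-\epsilon t}$. By eq.~(\ref{conc}), this case has probability $\lesssim t^{2\eta-1}$.

Third, if $\nu<t$, the difference is at most $\theta^\nu$. By eq.~(\ref{conc}), this case contributes
\[
\epsilon\sum_n\theta^n\,{\rm Prob}(\nu\le n,\ \nu<t)\lesssim\epsilon\sum_n\theta^n\frac{n+1}{t^2}\lesssim\frac1{\epsilon t^2}.
\]
Altogether,
\begin{equation}
|s_e(t)-e^{-\zeta t}|\lesssim\epsilon^{\eta/2}e^{-\zeta t}+d_e(t),\qquad
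\bar d(t)\lesssim t^{2\eta-1}e^{-\epsilon t}+\frac1{\epsilon t^2}.
\label{se}
\end{equation}

For $t\le\epsilon^{-2/3}$, eq.~(\ref{cross}) is immediate. Indeed $0\le C\le1$, and $L^{-2}{\rm Tr}\,\dot C=-2\zeta\bar s\ge-2\zeta$, so $K_\alpha/T=1+O(\epsilon t)$.

For $t>\epsilon^{-2/3}$, let $\Phi=e^{-\zeta t}+1/(t+1/\zeta)$. Then $1/(\epsilon t^2)=o(\Phi)$ uniformly, as one sees by treating bounded and diverging $\zeta t$ separately. Also $t^{2\eta-1}e^{-\epsilon t/2}=o(\Phi)$. If $\epsilon t\ge8\eta\ln t$, this quantity is at most $t^{-1-2\eta}$; otherwise $\Phi\ge t^{-48\eta}$.

Now replace $s_e(t-u)$ by $e^{-\zeta(t-u)}$ in eq.~(\ref{duhamel}). The error, in trace norm per site, is at most $3a^2$ times the bond average of
\[
\int_0^t|s_e(t-u)-e^{-\zeta(t-u)}|\,g_e(u)\,du .
\]
The range $u>t/2$ contributes $\lesssim\bar g(t/2)/\epsilon\lesssim1/(\epsilon t^2)$. In the range $u<t/2$ we use eq.~(\ref{se}). Its first term contributes $\lesssim\epsilon^{\eta/2}[e^{-\zeta t}+1/(\epsilon t^2)]$, by eq.~(\ref{gbar}). Its second term contributes $\lesssim\sup_{[t/2,t]}\bar d$, by eq.~(\ref{quenched}). The error is thus $o(\Phi)$ for each species.

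After the replacement, the sum over bonds gives $H$. An integration by parts then yields
\[
\frac{K_\alpha}T=\theta e^{-\zeta t}+\epsilon k_\alpha(t)+\theta\zeta\int_0^te^{-\zeta(t-u)}k_\alpha(u)\,du+o(\Phi),
\]
where $k_\alpha(u)=\frac12m_\alpha\av{{\rm tr}\,P_{00}(2au)}_\alpha$. This function is bounded, and is asymptotic to $m_\alpha\Gamma/u$ by eq.~(\ref{annealed}). So $\epsilon k_\alpha(t)=o(\Phi)$.

If $\zeta t$ stays bounded, the integral term and $1/(t+1/\zeta)$ are both $o(1)$, while $\Phi$ is bounded below. If $\zeta t\to\infty$, the range $u>t/2$ gives $[1+o(1)]m_\alpha\Gamma/t$. The range $u<t/2$ gives $O(\zeta|\ln\zeta|e^{-\zeta t}+e^{-\zeta t/2}/t)=o(\Phi)$. This proves eq.~(\ref{cross}).

Finally, eq.~(\ref{cross}) gives $\gamma=[1+o(1)](1+m_1y)/(1+m_2y)$, with $y=\Gamma e^{\zeta t}/(t+1/\zeta)$. Solving $m_2y(t_c)=1$, and noting that $m_2y(t_c+x/\zeta)\to e^x$, gives eq.~(\ref{logistic}). Theorem 2 is proved.

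\medskip
In conclusion, the plateau $K_1/K_2=m_1/m_2$ observed in ref.~\cite{CM} is an exact property of the lattice mixture, and the two species acquire the same Gaussian velocity distribution. The plateau is approached from above, with a $\ln t/t$ correction that can be predicted from the energies themselves. For weak inelasticity, a sum of a thermal and a flow term, of the kind used as an interpolation in ref.~\cite{BE}, is asymptotically exact for each species. It places the crossover later than the scale $(1-r^2)^{-1}$ by a logarithmic factor.

The error in eq.~(\ref{over}) depends on $r$, and we have not estimated when the overshoot first appears. The proofs use the linearity of the rule (\ref{rule}) and the fixed positions. They do not cover moving disks, the lattice model with an approach condition, or the segregation reported in stage iii).

\end{document}
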